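\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\mass}{mass}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Tube-null sets, capacity and fractal percolation]{Tube-null sets, Riesz
capacity and the exact threshold for fractal percolation}
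\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how small a subset of $\R^d$ can be without being tube-null. We show
that every set can be covered by tubes whose total cross-section is at most a
constant times its Riesz $(d-1)$-capacity, up to an arbitrarily small error. In
particular, sets of zero capacity are tube-null. This extends the theorem of
Carbery, Soria and Vargas on sets of $\sigma$-finite $(d-1)$-dimensional measure.

We also determine the exact threshold for fractal percolation near dimension
$d-1$. If a line crosses about $K_n$ cubes of generation $n$, and $K_n$ grows
regularly, the limit set is almost surely tube-null if and only if
$\sum_n K_n^{-1/2}=\infty$. For the gauges $r^{d-1}|\log r|^{-q}$, the critical
exponent is thus $q=2$, whereas the critical exponent for capacity is $q=1$.
\end{abstract}

\maketitle

\section{Introduction}

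This paper is about coverings of thin sets by tubes, first for arbitrary sets and
then for random Cantor sets. A \emph{tube} of radius $r$ in $\R^d$, $d\ge2$, is
the open $r$-neighbourhood of a line. The \emph{tube content} $\tau(E)$ of a set
$E$ is the infimum of $\sum_i r_i^{d-1}$ over all countable coverings of $E$ by
tubes of radii $r_i$, and $E$ is \emph{tube-null} if $\tau(E)=0$. The notion comes
from the work of Carbery, Soria and Vargas \cite{CSV} on the localisation of
spherical Fourier means. They proved that sets of $\sigma$-finite
$(d-1)$-dimensional Hausdorff measure are tube-null, and asked how small a set
that is not tube-null can be.

Our first result replaces Hausdorff measure by capacity in their theorem.

\begin{theoremA}
For every $E\subset\R^d$,
\[
\tau(E)\le C_d\Ca_{d-1}(E).
\]
In particular, $E$ is tube-null if it has zero Riesz $(d-1)$-capacity, or if it
has $\sigma$-finite packing measure for a gauge $h$ with
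$\int_0^1h(r)r^{-d}\,\mathrm{d}r=\infty$.
\end{theoremA}

Recall that sets of $\sigma$-finite $(d-1)$-dimensional measure have zero
$(d-1)$-capacity, and that the converse is false. We prove the theorem for
neighbourhoods of planes of any dimension, see Theorem \ref{th.cap}.

In the other direction, Shmerkin and Suomala \cite{SS15} used random Cantor sets
to show that there are sets of dimension $d-1$ which are not tube-null. More
precisely, for a regular gauge $h$ such that
\begin{equation}\label{eq.SS}
\int_0^1\sqrt{r^{1-d}h(r)\,|\log r|}\,\frac{\mathrm{d}r}{r}<\infty,
\end{equation}
they obtain such a set which is covered, for each small $r$, by $O(1/h(r))$ balls
of radius $r$. For $h(r)=r^{d-1}|\log r|^{-q}$, this condition reads $q>3$, while
\cite{CSV} only excludes $q\le0$. This left open the problem of locating the
transition, even for the random sets themselves.

We solve this problem for fractal percolation. Keep each dyadic cube of
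generation $n$ with probability $p_n$, and put $K_n=2^np_1\cdots p_n$. The limit
set has gauge $h(2^{-n})=2^{-n(d-1)}/K_n$. Here is an informal version of our main
result; the precise one is Theorem \ref{th.main}.

\begin{theoremB}
Let $E$ be the limit set of fractal percolation, with $K_n$ increasing regularly.
Then $E$ is almost surely tube-null if and only if
\[
\sum_nK_n^{-1/2}=\infty,\qquad\text{that is,}\qquad
\int_0^1\sqrt{r^{1-d}h(r)}\,\frac{\mathrm{d}r}{r}=\infty .
\]
\end{theoremB}

Thus the logarithm in \eqref{eq.SS} can be removed, and for these sets the
resulting condition is optimal. The threshold is not the one given by capacity.
If $K_n\asymp n^q$ with $1<q\le 2$, then $E$ is tube-null, although with positive
probability it has positive $(d-1)$-capacity, so that almost all of its
projections onto hyperplanes have positive measure.

Let us say clearly what is not settled here. For \emph{arbitrary} sets covered at
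all small scales by $O(r^{1-d}|\log r|^q)$ balls, our results show that all of
them are tube-null if $q\le1$, and that some are not if $q>2$. We do not decide the
range $1<q\le2$. Nor do we find the threshold for Hausdorff measures, whose
finiteness is a weaker restriction.

Several other works are close to ours. The size of the intersections of a set
with all tubes was studied by Carbery \cite{Carbery} and Orponen \cite{Orponen}.
Tube-null self-similar sets of dimension larger than $d-1$ were found in
\cite{Harangi,PSSW}, using the overlaps that occur in special directions. Our
random sets have no special directions, and the tubes that cover them come from
large deviations. For the length of typical projections of planar random Cantor
sets, the relevant series is $\sum K_n^{-1}$; see Peres and Solomyak \cite{PS},
and the recent paper of Chang, D\k{a}browski and Del Nin \cite{CDD}.

The main ingredient of both proofs is an iteration. Covering a fixed proportion
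of a set cheaply is not enough, because the number of repetitions needed to cover
all of it is unbounded. We arrange that each round removes whole cubes of an
intermediate generation. What is left is then thinner at all finer scales, and
this makes the next round cheaper or shorter by a constant factor. In Theorem A, a
round is the greedy covering algorithm, as in \cite{Lovasz}. In Theorem B, it is a
Poisson family of tubes that favours lines along which the percolation has been
lucky. We analyse it by a change of measure along a spine, as in \cite{LPP}. The
convergent case of Theorem B follows the method of \cite{SS15,SS18}, in which a
martingale estimate for one line is transferred to all lines through a finite net.
The difference is that we estimate all generations at once. A sum of standard
deviations then appears, as it does for branching random walks with decreasing
variances \cite{FZ}.

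The plan is the following. In Section \ref{s.cap} we prove Theorem A and derive
its consequences. Section \ref{s.perc} deals with fractal percolation. The main
argument for Theorem B is in Sections \ref{ss.lines} and \ref{ss.proof}, and the
construction of one round of the covering is postponed to Section \ref{ss.tech}.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d$ and, in Section
\ref{s.perc}, on the constant $C_0$ in \eqref{eq.reg}. We write $A\asymp B$ if
$A\lesssim B\lesssim A$. The Lebesgue measure of $A$ is $|A|$, except that
$|\ell\cap A|$ denotes length when $\ell$ is a line. The total mass of a measure
$\sigma$ is $\|\sigma\|$. Dyadic cubes are half-open, and $r_Q$ is the side length
of $Q$.

\section{Tube content and Riesz capacity}\label{s.cap}

\subsection{Basic facts about capacity}
Fix $1\le k\le d-1$ and let $s=d-k$. In this section, a tube of radius $r$ is the
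open $r$-neighbourhood of an affine $k$-plane. Its \emph{cost} is $r^s$, and
$\tau_k(E)$ is the infimum of the total cost of countable coverings of $E$. Thus
$\tau_k$ is countably subadditive, and $\tau_1=\tau$.

The potential and the energy of a finite measure are
\[
U^\sigma(x)=\int\frac{\mathrm{d}\sigma(y)}{|x-y|^s},\qquad
I_s(\sigma)=\int U^\sigma\,\mathrm{d}\sigma .
\]
For a compact set $F$, $\Ca_s(F)$ is the supremum of $1/I_s(\mu)$ over the
probability measures on $F$. It is extended to open sets by inner approximation,
and then to all sets by outer approximation; this does not change its value on
compact sets. A compact set $F$ carries a measure of mass $\Ca_s(F)$ whose
potential is at least $1$ on $F$ outside a set of zero capacity, and hence at
Lebesgue almost every point of $F$. For these facts, see
\cite[Chapter II]{Landkof}.

\begin{theorem}\label{th.cap}
For every $E\subset\R^d$, we have $\tau_k(E)\lesssim\Ca_{d-k}(E)$.
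\end{theorem}

We will deduce this from a dyadic statement. Given a dyadic grid and a finite
measure $\sigma$, let
\[
D_\sigma(Q)=\sum_{R\supset Q}\frac{\sigma(R)}{r_R^s},
\]
the sum being over the cubes of the grid that contain $Q$, including $Q$ itself.
Note that
\begin{equation}\label{eq.triv}
D_\sigma(Q)\lesssim\|\sigma\|\,r_Q^{-s}.
\end{equation}

\begin{prop}\label{p.dyadic}
There is a countable family of tubes of total cost $\lesssim\|\sigma\|$ such that
every cube $Q$ with $D_\sigma(Q)>1$ is contained in one of them.
\end{prop}

\subsection{A greedy covering lemma}

\begin{lemma}\label{l.greedy}
Let $\sigma\ne0$, and let $\cQ$ be a finite family of disjoint dyadic cubes such
that $\frac14\le D_\sigma(Q)\le\frac12$ for all $Q\in\cQ$ and
$\sum_{Q\in\cQ}\sigma(Q)\ge\|\sigma\|/8$. Then there is a tube $T$, of some radius
$r$, such that
\[
\sum_{Q\in\cQ,\ Q\subset T}\sigma(Q)\gtrsim r^s .
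\]
\end{lemma}

\begin{proof}
Let $\nu$ be the restriction of $\sigma$ to $\bigcup\cQ$, and let $\cR$ be the
family of dyadic cubes that contain a member of $\cQ$. If a point $y$ lies in some
cube of $\cR$, there is a smallest such cube $R_y$, and
\[
\sum_{R\in\cR,\ R\ni y}\frac{\sigma(R)}{r_R^s}=D_\sigma(R_y)\le\frac12 .
\]
Integrating with respect to $\sigma$ gives
$\sum_{R\in\cR}\sigma(R)^2r_R^{-s}\le\|\sigma\|$. By the Cauchy--Schwarz
inequality,
\[
\frac{\|\sigma\|}{32}\le\sum_{Q\in\cQ}\sigma(Q)D_\sigma(Q)
=\sum_{R\in\cR}\frac{\nu(R)\sigma(R)}{r_R^s}
\le\|\sigma\|^{1/2}\Bigl(\sum_{R\in\cR}\frac{\nu(R)^2}{r_R^s}\Bigr)^{1/2}.
\]
Let $\rho(Q,Q')$ be the side length of the smallest dyadic cube containing $Q$ and
$Q'$, or $\infty$ if there is none. Expanding the square and using symmetry, we
get
\[
\|\sigma\|\lesssim\sum_{Q\in\cQ}\sigma(Q)
\sum_{Q'\in\cQ,\ r_{Q'}\le r_Q}\frac{\sigma(Q')}{\rho(Q,Q')^s}.
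\]
So there is $Q\in\cQ$ for which the inner sum is $\gtrsim1$.

Let $V$ be a uniformly random $k$-plane through the centre of this $Q$, and let
$T$ be the tube of radius $2\sqrt d\,r_Q$ around $V$. A cube $Q'$ with
$r_{Q'}\le r_Q$ is contained in $T$ as soon as its centre is within $r_Q$ of $V$.
The two centres are at distance at most $\sqrt d\,\rho(Q,Q')$, so this has
probability $\gtrsim(r_Q/\rho(Q,Q'))^s$. The expected total $\sigma$-measure of
the cubes contained in $T$ is therefore $\gtrsim r_Q^s$.
\end{proof}

\subsection{Proof of the capacity bound}

\begin{proof}[Proof of Proposition \ref{p.dyadic}]
We may assume $\sigma\neq0$. We construct tubes of total cost $\lesssim\|\sigma\|$
and a measure $\sigma'$ with $\|\sigma'\|\le\|\sigma\|/2$, such that every cube
$Q_0$ with $D_\sigma(Q_0)>1$ is either contained in one of the tubes or satisfies
$D_{\sigma'}(Q_0)>1$. This is enough. Indeed, on iterating, the costs form a
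geometric series, and \eqref{eq.triv} shows that the second alternative cannot
occur forever for a given $Q_0$.

Consider the maximal cubes $Q$ with $D_\sigma(Q)>\frac14$. They are disjoint, and
by \eqref{eq.triv} they contain all cubes with this property. Call such a $Q$
\emph{heavy} if $D_\sigma(Q)>\frac12$, and \emph{light} otherwise. If $Q$ is
heavy, maximality gives $\sigma(Q)>r_Q^s/4$. We put each heavy cube in a tube of
its own, at total cost $\lesssim\|\sigma\|$.

Choose a finite family $\cQ$ of light cubes such that the other light cubes have
total measure at most $\|\sigma\|/8$. As long as the cubes of $\cQ$ have total
measure at least $\|\sigma\|/8$, take the tube given by Lemma \ref{l.greedy} and
delete from $\cQ$ the cubes it contains. The cost of each tube is at most a
constant times the measure deleted, so the total cost is $\lesssim\|\sigma\|$. At
the end, the union $\Omega$ of the light cubes that are in no tube satisfies
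$\sigma(\Omega)\le\|\sigma\|/4$. Let $\sigma'=2\sigma|_\Omega$.

If $D_\sigma(Q_0)>1$ and $Q_0$ is in no tube, then $Q_0$ lies in a light cube
$Q\subset\Omega$, and
\[
D_{\sigma'}(Q_0)\ge2\sum_{Q_0\subset R\subsetneq Q}\frac{\sigma(R)}{r_R^s}
=2\bigl(D_\sigma(Q_0)-D_\sigma(Q)\bigr)>1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.cap}]
It suffices to treat an open set $G$ of finite capacity. Exhaust $G$ by compact
sets, and take a vague limit point $\sigma$ of their equilibrium measures. Then
$\|\sigma\|\le\Ca_s(G)$. Let $B$ be a closed ball in $G$, with centre $x$. The
function
\[
g(y)=\frac1{|B|}\int_B\frac{\mathrm{d}z}{|z-y|^s}
\]
is continuous and vanishes at infinity, so $\int g\,\mathrm{d}\sigma\ge1$. Since
$g(y)\lesssim|x-y|^{-s}$, we conclude that $U^\sigma(x)\gtrsim1$ for every
$x\in G$.

By the usual one-third trick, there are $3^d$ dyadic grids such that any two
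points $x\ne y$ lie in a common cube, from one of the grids, of side length
$\lesssim|x-y|$. Hence $U^\sigma(x)$ is at most a constant times the sum, over the
grids, of $\sup_{Q\ni x}D_\sigma(Q)$. Thus every $x\in G$ lies in a cube $Q$ with
$D_{C\sigma}(Q)>1$, for a suitable constant $C$. Apply Proposition \ref{p.dyadic}
in each grid.
\end{proof}

\subsection{Covering numbers and gauges}
Let $N(E,r)$ be the least number of balls of radius $r$ that cover $E$.

\begin{cor}\label{c.box}
For every nonempty bounded set $E$,
\[
\tau_k(E)\lesssim\Bigl(\sum_{n\ge0}\frac{2^{ns}}{N(E,2^{-n})}\Bigr)^{-1}.
\]
If $h$ is a gauge with $\int_0^1h(r)r^{-s-1}\,\mathrm{d}r=\infty$, then
$\tau_k(E)=0$ for every set $E$ of $\sigma$-finite $h$-packing measure.
\end{cor}

\begin{proof}
Let $\mu$ be a probability measure on $\overline E$. By the Cauchy--Schwarz
inequality, the set $\{|x-y|\le2^{1-n}\}$ has $\mu\times\mu$-measure at least
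$1/N(E,2^{-n})$. Hence $I_s(\mu)\gtrsim\sum_n2^{ns}/N(E,2^{-n})$, and the first
claim follows from Theorem \ref{th.cap}. A set of $\sigma$-finite $h$-packing
measure is a countable union of bounded sets $E_i$ of finite packing premeasure.
For each of them, $N(E_i,r)h(r/2)$ is bounded as $r\to0$, so the series diverges.
\end{proof}

This completes the proof of Theorem A.

\begin{remark}
It is shown in \cite{CSV} that for every tube-null subset $E$ of the open unit
ball, there is $f\in L^2(\R^d)$, vanishing on the ball, whose spherical Fourier
means diverge at every point of $E$. By Theorem A, this holds for every subset of
the ball of zero $(d-1)$-capacity.
\end{remark}

\section{Fractal percolation near the critical dimension}\label{s.perc}

From now on tubes are neighbourhoods of lines, and $s=d-1$.

\subsection{The model and the main result}
Let $\DD_n$ be the family of dyadic subcubes of $[0,1)^d$ of side length $2^{-n}$,
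and let $Q_n(x)\in\DD_n$ be the cube containing $x$. Given probabilities
$(p_n)_{n\ge1}$, let $\omega_Q\in\{0,1\}$ be independent \emph{marks} with
$\PP(\omega_Q=1)=p_n$ for $Q\in\DD_n$. Let $A_0=[0,1)^d$, let $A_n$ be the union
of the cubes $Q\in\DD_n$ with $Q\subset A_{n-1}$ and $\omega_Q=1$, and put
\[
E=\bigcap_n\overline{A_n},\qquad P_n=p_1\cdots p_n,\qquad K_n=2^nP_n .
\]
We assume that, for some constant $C_0$ and all $n\ge1$,
\begin{equation}\label{eq.reg}
\tfrac12\le p_n\le\tfrac34,\qquad K_{2n}\le C_0K_n .
\end{equation}
Thus $K_n$ is non-decreasing and grows at most polynomially. For instance,
$p_n=\min\{\frac34,\frac12(1+\frac1n)^q\}$ gives $K_n$ of order $n^q$, for any
$q\ge0$.

The martingale $|A_n|/P_n$ has mean $1$, and its $n$-th increment has variance at
most $(2^{nd}P_n)^{-1}\le2^{-n}$. So it converges almost surely to a limit $W$,
and $\PP(W>0)>0$. In particular, $A_n$ almost surely consists of $O(2^{ns}K_n)$
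cubes, which is the sense in which $E$ has gauge $2^{-ns}/K_n$.

\begin{theorem}\label{th.main}
Assume \eqref{eq.reg}.
\begin{enumerate}
\item If $\sum_nK_n^{-1/2}<\infty$, then $\tau(E)>0$ almost surely on the event
$\{W>0\}$.
\item If $\sum_nK_n^{-1/2}=\infty$, then $\tau(E)=0$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\mu_n=P_n^{-1}\one_{A_n}\,\mathrm{d}x$. If $i\le n$ is the last generation,
up to $n$, at which $x$ and $y$ share a cube, then $\PP(x,y\in A_n)=P_n^2/P_i$.
Hence $\EE I_s(\mu_n)\lesssim\sum_iK_i^{-1}$. If this series converges, then
$\Ca_s(E)>0$ almost surely on $\{W>0\}$, by lower semicontinuity of the energy.
Almost all projections of $E$ onto hyperplanes then have positive measure
\cite[Chapter 9]{Mattila}. So part (2) is not a consequence of Theorem A.
\end{remark}

\subsection{A uniform bound along lines}\label{ss.lines}
For a line $\ell$, let $X_n(\ell)=|\ell\cap A_n|/P_n$. We need a net in the space
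of lines.

\begin{lemma}\label{l.net}
For each $n\ge1$ there is a family of at most $2^{Cn}$ lines, with $C=C(d)$, such
that for every line $\ell$ some $\ell'$ in the family satisfies
\[
\sum_{Q\in\DD_n}\bigl||\ell\cap Q|-|\ell'\cap Q|\bigr|\lesssim8^{-n}.
\]
\end{lemma}

\begin{proof}
We may assume that $\ell$ meets the unit cube and, after permuting the
coordinates, that $\ell=\{(t,\alpha+t\beta):t\in\R\}$ with all $|\beta_i|\le1$.
Each function $t\mapsto\lfloor2^n(\alpha_i+t\beta_i)\rfloor$ on $[0,1]$ is
monotone, with at most $2^n+1$ unit jumps at equally spaced times. Record its
values at $0$ and $1$. Record also its first and last jump times, and $\beta_i$,
with precision $2^{-4n}$. There are at most $2^{Cn}$ possible records. For two
lines with the same record, corresponding jump times differ by at most $2^{-4n}$,
so their points lie in the same dyadic cube for all $t\in[0,1]$ outside a set of
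measure $\lesssim8^{-n}$. Their speeds differ by $O(2^{-4n})$. Choose one line for
each record.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}(1)]
Fix $\ell$. We have
\[
X_m-X_{m-1}=\sum_{Q\in\DD_m,\ Q\subset A_{m-1}}(\omega_Q-p_m)\,b_Q,
\qquad b_Q=\frac{|\ell\cap Q|}{P_m},
\]
where $b_Q\le\sqrt d/K_m$ and $\sum b_Q\le2X_{m-1}$. By Hoeffding's lemma, the
conditional expectation of $\exp(K_m^{1/2}(X_m-X_{m-1}))$, given the first $m-1$
generations, is at most $\exp(K_m\sum b_Q^2/8)\le\exp(dX_{m-1})$. Therefore
\[
S_n(\ell)=\sum_{m=1}^n\Bigl(K_m^{1/2}(X_m-X_{m-1})-dX_{m-1}\Bigr)
\]
satisfies $\EE e^{S_n(\ell)}\le1$.

Since $P_m\ge2^{-m}$ and $K_m\le2^m$, the lines $\ell,\ell'$ of Lemma \ref{l.net}
satisfy $|S_n(\ell)-S_n(\ell')|\lesssim1$. By Markov's inequality and the
Borel--Cantelli lemma, there is almost surely a finite $L>0$ such that
$S_n(\ell)\le Ln$ for all $n$ and all lines $\ell$.

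Let $\Sigma=\sum_{m\ge1}K_m^{-1/2}$. As $K_m^{-1/2}$ is non-increasing, summation
by parts gives $\sum_{m\le n}K_m^{-1/2}(S_m-S_{m-1})\le L\Sigma$, that is,
\[
X_n\le X_0+L\Sigma+d\sum_{m=1}^nK_m^{-1/2}X_{m-1}.
\]
By Gronwall's inequality, $X_n(\ell)\le L':=(\sqrt d+L\Sigma)e^{d\Sigma}$ for all
$n$ and $\ell$. By Fubini's theorem, $|T\cap A_n|/P_n\lesssim L'r^s$ for every
tube $T$ of radius $r$. If tubes of radii $r_i$ cover $E$, then by compactness
they cover $A_n$ for all large $n$. Hence $W\lesssim L'\sum_ir_i^s$.
\end{proof}

\subsection{Proof of the main result}\label{ss.proof}
We now assume that $\sum_nK_n^{-1/2}=\infty$. For $\cA\subset\DD_n$, let
\[
\mass(\cA)=\frac{|\bigcup\cA|}{P_n}=\frac{\#\cA}{2^{ns}K_n}.
\]
For $m\ge n$, let $\cA_m\subset\DD_m$ consist of the descendants of cubes in $\cA$
that survive generations $n+1,\dots,m$. Note that $\EE\mass(\cA_m)=\mass(\cA)$. We
say that a cube is \emph{covered} if its closure lies in one of the tubes under
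consideration.

The following lemma describes one round of the covering. Its proof is postponed
to Section \ref{ss.tech}.

\begin{lemma}\label{l.tech}
There are constants $a,b\in(0,\frac14)$ and $C_1$, depending only on $d$ and
$C_0$, with the following property. Let $T\ge1$, $M>0$ and $n\ge e^{C_1T}$. Put
\begin{equation}\label{eq.eps}
\eps_m=ae^{-T}(MK_m)^{-1/2},
\end{equation}
and let $N$ be the least integer with $\sum_{n<m\le N}\eps_m\ge T$. Suppose that
\begin{equation}\label{eq.thick}
MK_m\ge\sqrt m\qquad\text{for }n<m\le N .
\end{equation}
Then, for every $\cA\subset\DD_n$ with $\mass(\cA)\le M$, there is a random finite
family of tubes, depending only on the marks of generations $n+1,\dots,N$ and on
auxiliary randomness, such that
\begin{enumerate}
\item its expected total cost is $\lesssim e^{-bT}$;
\item the expected mass of the uncovered cubes of $\cA_N$ is at most
$(1-b)\mass(\cA)$.
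\end{enumerate}
\end{lemma}

The point is that a round uses up a part of the series $\sum K_m^{-1/2}$ which is
proportional to $\sqrt M$.

\begin{proof}[Proof of Theorem \ref{th.main}(2)]
Let $R$ be large, and put
\[
M_j=R(1-b/2)^j,\qquad T_j=b^{-1}\log\bigl(R(j+1)^2\bigr),\qquad j\ge0 .
\]
Let $n_0\ge R^2$ be large in terms of $R$. Define $n_{j+1}$ to be the integer $N$
of Lemma \ref{l.tech} for the data $(T,M,n)=(T_j,M_j,n_j)$. It exists because the
series diverges. All these numbers are deterministic.

If \eqref{eq.thick} holds in round $j$, then $\eps_m\le1$ in that round, and so
\[
\sum_{n_j<m\le n_{j+1}}K_m^{-1/2}\le a^{-1}e^{T_j}(T_j+1)\sqrt{M_j}.
\]
The right-hand side is summable in $j$. Hence \eqref{eq.thick} fails in some
round. Let $J$ be the first such round, and fix $m>n_J$ with $M_JK_m<\sqrt m$.

For $j<J$ we have $M_jK_{n_j+1}\ge1$. Since $K_n$ grows at most polynomially, this
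gives $j\lesssim\log(Rn_j)$. Thus $n_j\ge e^{C_1T_j}$ for all $j<J$, provided that
$n_0$ is large enough.

Let $\cA^0$ be the family of cubes that make up $A_{n_0}$. Suppose that $j<J$ and
that $\cA^j\subset\DD_{n_j}$ has been defined. If $\mass(\cA^j)\le M_j$, apply
Lemma \ref{l.tech} conditionally on the past, and let $\cA^{j+1}$ be the family of
uncovered cubes of $(\cA^j)_{n_{j+1}}$. Otherwise, declare a failure and put
$\cA^{j+1}=\varnothing$. Then $\EE\mass(\cA^j)\le(1-b)^j$, so the probability of a
failure is at most $\sum_j(1-b)^j/M_j\lesssim1/R$. The expected cost of all the
tubes used is $\lesssim\sum_je^{-bT_j}\lesssim1/R$.

If there is no failure, these tubes cover $E$ except for the set
$E'=\bigcap_{i\ge n_J}\overline{\bigcup(\cA^J)_i}$. The number $N_i$ of cubes in
$(\cA^J)_i$ satisfies $\EE N_i\le M_J2^{is}K_i$. By Corollary \ref{c.box} and the
inequality between the harmonic and arithmetic means,
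\[
\tau(E')\lesssim\frac1{m^2}\sum_{i=m}^{2m}2^{-is}N_i .
\]
By \eqref{eq.reg}, the expectation of the right-hand side is
$\lesssim M_JK_m/m\le m^{-1/2}\le1/R$. Markov's inequality now gives
$\PP(\tau(E)>R^{-1/2})\lesssim R^{-1/2}$, and we let $R\to\infty$.
\end{proof}

\subsection{Technical lemma}\label{ss.tech}
It remains to prove Lemma \ref{l.tech}. We choose $a$ first, then $C_1$. Implied
constants do not depend on them. Observe that \eqref{eq.eps} and
\eqref{eq.thick} give
\begin{equation}\label{eq.small}
\eps_m\le ae^{-T}m^{-1/4}\le\tfrac14\quad(n<m\le N),\qquad
T\le\sum_{n<m\le N}\eps_m\le T+1 .
\end{equation}

\subsubsection{Removing rich lines}
As long as some line meets more than $e^TMK_n$ cubes of $\cA$, cover them by a
tube of radius $2\sqrt d\,2^{-n}$ and delete them from $\cA$. Since
$\#\cA\le M2^{ns}K_n$, the total cost is $\lesssim e^{-T}$. It suffices to prove
the lemma for the remaining family. So, writing $B_m=\bigcup\cA_m$, we may assume
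that $\cA\neq\varnothing$ and
\begin{equation}\label{eq.pruned}
|\ell\cap B_n|/P_n\le\sqrt d\,e^TM\qquad\text{for every line }\ell .
\end{equation}

\subsubsection{Weights on lines}
For $n<m\le N$ and $Q\in\DD_m$, let
\[
\xi_Q=\frac{\omega_Q-p_m}{1-p_m},\qquad
\lambda_Q(\ell)=\frac{2^m|\ell\cap Q|}{\sqrt d}.
\]
Then $0\le\lambda_Q\le1$, $-3\le\xi_Q\le1$, $\EE\xi_Q=0$ and $\EE\xi_Q^2\le3$.
Define
\begin{equation}\label{eq.Z}
Z(\ell)=\prod_{m=n+1}^N\ \prod_{Q\in\DD_m,\ Q\subset B_{m-1}}
\bigl(1+\eps_m\lambda_Q(\ell)\xi_Q\bigr).
\end{equation}
All factors are positive, and conditioning generation by generation shows that
$\EE Z(\ell)=1$.

Let $\ell_{x,\theta}$ be the line through $x$ in the direction
$\theta\in S^{d-1}$, and let $\mathrm{d}\theta$ be the uniform probability measure
on the sphere. For $x\in B_n$, let $\PP_x$ be $\PP$ conditioned on $x\in B_N$,
that is, on $\omega_{Q_m(x)}=1$ for $n<m\le N$. Let $Z_{x,\theta}$ be the product
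\eqref{eq.Z} for $\ell_{x,\theta}$, with the cubes $Q_m(x)$ left out. Under
$\PP_x$,
\begin{equation}\label{eq.spine}
Z(\ell_{x,\theta})=Z_{x,\theta}
\prod_{m=n+1}^N\bigl(1+\eps_m\lambda_{Q_m(x)}(\ell_{x,\theta})\bigr).
\end{equation}

Say that $x$ is \emph{central} in $Q_m(x)$ if it lies in the concentric cube of
half the side length. In this case
$\lambda_{Q_m(x)}(\ell_{x,\theta})\ge1/(2\sqrt d)$ for all $\theta$. For each
$m$, the central points form a proportion $2^{-d}$ of $B_n$. Hence the set
\[
Y=\Bigl\{x\in B_n:\sum_{n<m\le N}\eps_m
\one_{\{x\text{ is central in }Q_m(x)\}}\ge2^{-d-1}T\Bigr\}
\]
satisfies $|Y|\ge2^{-d-1}|B_n|$. For $x\in Y$ and every $\theta$, the product in
\eqref{eq.spine} is at least $e^{b_1T}$, where $b_1=2^{-d-3}/\sqrt d$.

\subsubsection{A second moment estimate}
We claim that, for every $x\in B_n$,
\begin{equation}\label{eq.PZ}
\PP_x\Bigl(\int Z_{x,\theta}\,\mathrm{d}\theta\ge\tfrac14\Bigr)\gtrsim1 .
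\end{equation}
Fix $\theta$, write $\ell=\ell_{x,\theta}$, and consider the probability measure
$\PP_{x,\theta}=Z_{x,\theta}\PP_x$. Under it, the cubes $Q_m(x)$ are kept. Given
the earlier generations, every other cube $Q\in\DD_m$ inside $B_{m-1}$ is kept
with probability $p_m(1+\eps_m\lambda_Q(\ell))$. Therefore, for $z\in B_n$ and
$n\le m\le N$,
\begin{equation}\label{eq.point}
\PP_{x,\theta}(z\in B_m)\le e^{T+1}P_m/P_i,
\end{equation}
where $i\in[n,m]$ is the largest index with $z\in Q_i(x)$, and $i=n$ if there is
none.

For $j\ge1$, put
\[
V_j=\sum_{m=n+1}^N\eps_m^2\,2^m\,
\bigl|\ell\cap B_{m-1}\cap B(x,\sqrt d\,2^{j-m})\bigr| ,
\]
where $B(x,r)$ is the closed ball. Let $G_\theta$ be the event that $V_j\le j/10$
for all $j\ge1$. We first show that
\begin{equation}\label{eq.good}
\PP_{x,\theta}(G_\theta)\ge\tfrac12 .
\end{equation}
Write $V_j=V_j'+V_j''$, where $V_j'$ contains the terms with $m\le n+2j$.

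Under $\PP_{x,\theta}$, each cube inside $B_{m-1}$ is kept with probability at
least $p_m$, so $y_m=|\ell\cap B_m|/P_m$ is a submartingale. By
\eqref{eq.pruned} and \eqref{eq.point},
\[
\EE_{x,\theta}\,y_N\lesssim e^T\Bigl(e^TM+\sum_{i=n+1}^NK_i^{-1}\Bigr).
\]
By \eqref{eq.eps} and \eqref{eq.small}, the last sum equals
\[
a^{-2}e^{2T}M\sum_{i=n+1}^N\eps_i^2\le a^{-1}e^TM(T+1)n^{-1/4}\le e^TM ,
\]
if $C_1$ is large in terms of $a$. Doob's inequality gives $C_2=C_2(d)$ such that,
with probability at least $\frac34$, we have $y_m\le C_2e^{2T}M$ for all $m$. On
this event, the $m$-th term of $V_j$ is at most
$2\eps_m^2K_{m-1}y_{m-1}\le2C_2a^2$. We fix $a$ so small that $4C_2a^2\le1/40$.
Then $V_j'\le j/40$ for all $j$.

Now let $m>n+2j$. We apply \eqref{eq.point} with $m-1$ in place of $m$. The points
of $\ell$ with a given index $i\ge m-j$ have total length $\lesssim2^{-i}$. The
other points of $\ell\cap B(x,\sqrt d\,2^{j-m})$ have total length
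$\lesssim2^{j-m}$, and $P_i\ge P_{m-j}$ for them. Hence
\[
2^m\,\EE_{x,\theta}\bigl|\ell\cap B_{m-1}\cap B(x,\sqrt d\,2^{j-m})\bigr|
\lesssim e^T\sum_{i=m-j}^{m-1}\frac{K_{m-1}}{K_i}\lesssim e^Tj,
\]
where we used \eqref{eq.reg} and $m-j\ge m/2$. By \eqref{eq.small},
\[
\EE_{x,\theta}V_j''\lesssim e^Tj\sum_{n+2j<m\le N}\eps_m^2
\lesssim T\,j\,(n+j)^{-1/4}\le T\,j\,n^{-1/8}j^{-1/8}.
\]
So the probability that $V_j''>j/40$ for some $j\in\{1,2,4,\dots\}$ is
$\lesssim Tn^{-1/8}$, which is at most $\frac14$ if $C_1$ is large. Thus, with
probability at least $\frac12$, we have $V_j\le j/20$ whenever $j$ is a power of
two. Since $V_j$ is non-decreasing in $j$, this proves \eqref{eq.good}.

Let $\theta'$ be a direction not parallel to $\theta$, let
$\ell'=\ell_{x,\theta'}$, and define $j\ge1$ by
$2^{-j}<\sin\angle(\ell,\ell')\le2^{1-j}$. If $Q\in\DD_m$ meets both lines, then
$\ell\cap Q\subset B(x,\sqrt d\,2^{j-m})$. Moreover,
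\[
\EE\bigl[(1+\eps_m\lambda_Q(\ell)\xi_Q)(1+\eps_m\lambda_Q(\ell')\xi_Q)\bigr]
\le\exp\bigl(3\eps_m^2\lambda_Q(\ell)\lambda_Q(\ell')\bigr).
\]
The sum of $\eps_m^2\lambda_Q(\ell)\lambda_Q(\ell')$ over the cubes $Q\in\DD_m$
inside $B_{m-1}$ is therefore at most the $m$-th term of $V_j$, and that term is
determined by the earlier generations. Conditioning generation by generation, we
obtain $\EE_x[Z_{x,\theta}Z_{x,\theta'}e^{-3V_j}]\le1$, and hence
\[
\EE_x\bigl[Z_{x,\theta}\one_{G_\theta}Z_{x,\theta'}\bigr]\le e^{3j/10}.
\]
The directions $\theta'$ with a given $j$ have measure $\lesssim2^{-j}$, and
$e^{3/10}<2$. Thus $F=\int Z_{x,\theta}\one_{G_\theta}\,\mathrm{d}\theta$
satisfies $\EE_xF^2\lesssim1$, while $\EE_xF\ge\frac12$ by \eqref{eq.good}. The
Paley--Zygmund inequality gives \eqref{eq.PZ}.

\subsubsection{Choosing the tubes}
Let $\mathrm{d}\ell$ be the measure on lines obtained by choosing $\theta$
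according to $\mathrm{d}\theta$, and the point $\ell\cap\theta^\perp$ according to
Lebesgue measure on $\theta^\perp$. Given the marks, take a Poisson process on the
lines that meet the unit cube, with intensity
\[
e^{-b_1T}2^{Ns}Z(\ell)\,\mathrm{d}\ell .
\]
Place a tube of radius $2\sqrt d\,2^{-N}$ around each of its lines. Since
$\EE Z(\ell)=1$, the expected total cost is $\lesssim e^{-b_1T}$.

Call $x\in B_N$ \emph{good} if
$\int Z(\ell_{x,\theta})\,\mathrm{d}\theta\ge e^{b_1T}/4$. For $Q\in\cA_N$, let
$\varphi_Q$ be the proportion of good points in $Q$. By Fubini's theorem, the
intensity of the lines meeting $Q$ is at least
\[
e^{-b_1T}2^{Ns}\int\lambda_Q(\ell)Z(\ell)\,\mathrm{d}\ell
=\frac{e^{-b_1T}2^{Nd}}{\sqrt d}\int_Q\int Z(\ell_{x,\theta})\,
\mathrm{d}\theta\,\mathrm{d}x\ge\frac{\varphi_Q}{4\sqrt d}.
\]
So, given the marks, $Q$ is covered with probability $\gtrsim\varphi_Q$. By
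\eqref{eq.spine} and \eqref{eq.PZ}, each $x\in Y$ is good with
$\PP_x$-probability $\gtrsim1$. The expected mass of the covered cubes of $\cA_N$
is therefore at least a constant times
\[
\frac1{P_N}\int_Y\PP(x\in B_N)\,\PP_x(x\text{ is good})\,\mathrm{d}x
\gtrsim\frac{|Y|}{P_n}\gtrsim\mass(\cA).
\]
As $\EE\mass(\cA_N)=\mass(\cA)$, Lemma \ref{l.tech} follows with a sufficiently
small $b\le b_1$.\qed

\end{document}
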